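\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Dimension-free higher integrability]{Dimension-free higher integrability\\ for minimizers of the Mumford-Shah functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that local minimizers of the Mumford-Shah energy in $\R^n$ have gradient in $L^p_{\rm loc}$ for an exponent $p>2$ which does not depend on $n$. The constant in our estimate has the optimal order of growth in the dimension.
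\end{abstract}

\maketitle

\section{Introduction}

In a free discontinuity problem the unknowns are a function and a closed set across which that function may jump. The model case is the functional proposed by Mumford and Shah \cite{MuS} for image segmentation. Let $\Omega\subset\R^n$ be open, $n\ge2$. To a relatively closed set $K\subset\Omega$ and a function $u\in W^{1,2}(\Omega\setminus K)$ we associate the measure
\[
\mu_{u,K}(A)=MS(u,K)[A]:=\int_{A\setminus K}|\nabla u|^2+\HH^{n-1}(K\cap A).
\]
A pair $(u,K)$ of locally finite energy is a \emph{local minimizer}, written $(u,K)\in\M(\Omega)$, if $MS(u,K)[B]\le MS(v,H)[B]$ whenever $B\Subset\Omega$ is a ball and the pair $(v,H)$ agrees with $(u,K)$ outside $B$. For the existence theory see \cite{DCL,AFP}.

De Giorgi \cite{DeG} predicted that the gradient of a minimizer is better than square integrable. The crack-tip of Bonnet and David \cite{BD} has $\nabla u\notin L^4_{\rm loc}$, and the sharp form of the prediction is the following (see \cite{AFH,Foc}).

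\smallskip
\textbf{Conjecture:} \textit{If $(u,K)\in\M(\Omega)$, then $\nabla u\in L^p_{\rm loc}(\Omega)$ for all $p<4$, whatever the dimension.}
\smallskip

In the plane, De Lellis and Focardi \cite{DLF} obtained some exponent $p>2$, and showed that the bound $\nabla u\in L^{4,\infty}_{\rm loc}$ is equivalent to a form of the Mumford-Shah conjecture. Proofs of the latter have recently been given in \cite{Dea} and \cite{OAI}, which settles the case $n=2$. For $n\ge3$ the best result we know of is that of De Philippis and Figalli \cite{DPF}, extended to a class of almost-minimizers in \cite{PS}: there is a dimensional exponent $p(n)>2$. It is obtained from density estimates, $\eps$-regularity and porosity \cite{MS,Rig}. All of these carry dimensional constants, one of them produced by compactness, and so the possibility was left open that the gain of integrability disappears as $n\to\infty$. We prove that it does not.

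\begin{theorem}\label{thm:main}
There are absolute constants $\bar p>2$ and $\bar C>0$ such that, for every $n\ge2$ and every $(u,K)\in\M(B_2)$, $B_2\subset\R^n$,
\begin{equation}\label{eq:main}
\bigg(\frac1{|B_1|}\int_{B_1\setminus K}|\nabla u|^{\bar p}\bigg)^{1/\bar p}\le \bar C\sqrt n .
\end{equation}
The factor $\sqrt n$ is optimal: the pair $u=\sqrt{n/10}\,x_1$, $K=\emptyset$ belongs to $\M(B_2)$.
\end{theorem}

By scaling, $\nabla u\in L^{\bar p}_{\rm loc}(\Omega)$ for every local minimizer in every dimension. The same exponent works in the presence of a fidelity term (Remark \ref{rmk:fidelity}). According to \cite[Corollary 5.7]{AFH} (see also \cite{DFR}), if $\nabla u\in L^p_{\rm loc}$ then the singular part of the discontinuity set has Hausdorff dimension at most $\max\{n-2,n-p/2\}$. Hence this dimension is at most $n-1-c$, with one and the same $c>0$ for all $n$.

We do not prove the conjecture above, which remains open for $n\ge3$. No compactness argument enters our proof, so $\bar p$ can be computed, but its value would be very close to $2$. What is new is its independence of $n$, together with the sharp order of the constant.

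The argument makes no use of the regularity theory for $K$. It compares the energy with a finite-difference functional of the type conjectured by De Giorgi and studied by Gobbino \cite{Gob}, from whom we take the upper bound by slicing and the monotonicity along dyadic scales. For characteristic functions, the phase-field form of this functional appears in \cite{SV,AV}, and its lower bound by a perimeter is the argument of Modica and Mortola \cite{MM}. Cutting a smoothed characteristic function at a random level to obtain dimension-free perimeter bounds is an idea from \cite{KNOW,Nee}. Our task is to perform such a construction for real-valued functions, with no loss in the leading term and with an error that can be summed over the scales.

\section{Preliminaries}

Throughout, $C$ and $c$ are positive \emph{absolute} constants; in particular they do not depend on $n$. We let $Z,Z'$ be standard Gaussian vectors in $\R^n$ and $\Lambda,\Lambda'$ be random variables with density $\lambda e^{-\lambda^2/2}$ on $(0,\infty)$, all four independent, and we put $Y:=\Lambda Z$, $Y':=\Lambda'Z'$. Then $\EE\Lambda^q<\infty$ for $q>-2$, and
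\begin{equation}\label{eq:moments}
\EE|Y\cdot \nu|=1,\qquad \EE|Y\cdot \nu|^2=2\qquad\text{for all unit vectors }\nu.
\end{equation}
As $\Lambda^2/2$ is exponentially distributed, $Y$ has density
\[
G(x)=\int_0^\infty e^{-t}(4\pi t)^{-n/2}e^{-|x|^2/4t}\,dt,
\]
the fundamental solution of $1-\Delta$. Note that $G>0$ and $G\in W^{1,1}(\R^n)$.

Here are the known facts that we need.

\begin{proposition}\label{properties}
\begin{enumerate}
\item[(i)] If $(u,K)\in\M(\Omega)$, then $u$ is harmonic in $\Omega\setminus K$, and $MS(u,K)[\overline B]\le\HH^{n-1}(\partial B)$ for every ball $B\Subset\Omega$.
\item[(ii)] Let $(u,K)$ have finite energy in $\R^n$. There is a countably $\HH^{n-1}$-rectifiable set $J\subset K$, with unit normal $\nu$, such that the following holds for every $y\in\R^n$. Set $\mathcal N_y(x):=\#\{t\in[0,1]:x+ty\in J\}$. Then
\[
u(x+y)-u(x)=\int_0^1\nabla u(x+ty)\cdot y\,dt\qquad\text{for a.e. $x$ with }\mathcal N_y(x)=0,
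\]
and, for every Borel function $f\ge0$,
\[
\int f\,\mathcal N_y\,dx=\int_0^1\!\!\int_Jf(z-ty)\,|\nu\cdot y|\,d\HH^{n-1}(z)\,dt .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), harmonicity is clear, and the bound follows by comparison with the pair $(u\one_{\Omega\setminus B},(K\setminus B)\cup\partial B)$. In (ii), the truncations of $u$ are in $SBV_{\rm loc}$ by \cite[Proposition 4.4]{AFP}. One takes for $J$ the union of their jump sets, and applies the slicing theory of \cite[Section 3.11]{AFP} and the area formula.
\end{proof}

Next we fix, once and for all, a smooth substitute for $\min\{1,s^2/2\}$. Let $\X:=L^2(\R)$, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$.

\begin{lemma}\label{lem:kernel}
There exist a smooth curve $\Phi:\R\to\X$, a smooth even function $k:\R\to[0,1]$ and numbers $L,d_0>0$ with the following properties, where $\phi:=1-k$.
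\begin{enumerate}
\item[(i)] $\langle\Phi(s),\Phi(t)\rangle=k(s-t)$, $\|\Phi\|=\|\Phi'\|=1$, and $k=0$ outside $(-L,L)$.
\item[(ii)] $\phi$ is nondecreasing in $|s|$, $\sqrt\phi$ is subadditive, and
\[
c\min\{1,s^2\}\le\phi(s)\le\min\{1,s^2/2\},\qquad \phi(\lambda s)\le\max\{1,\lambda^2\}\phi(s).
\]
\item[(iii)] For all $s,t\in\R$,
\[
\phi(s)+\phi(t)-\phi\Big(\frac{s+t}{\sqrt2}\Big)\ge c\Big(\phi(s)\phi(t)+\phi(s)^2\one_{\{|s|\le d_0\}}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a nonzero, radially nonincreasing $\chi\in C_c^\infty(\R^3)$ and let $\varphi(s):=\int_{\R^2}\chi(s,y)\,dy$. After dilating $\chi$ and multiplying it by a constant, $\|\varphi\|=\|\varphi'\|=1$. Then $\Phi(s):=\varphi(\cdot-s)$ and $k:=\varphi*\varphi$ satisfy (i), and $k''(0)=-1$.

The function $\chi*\chi$ is smooth and radially nonincreasing, with negative Laplacian at the origin. Write it as $q(|x|^2)$, so that $q$ is nonincreasing and $q'(0)<0$. Since $k(s)=\int_{\R^2}q(s^2+|y|^2)\,dy$, we have $\phi(s)=\psi(s^2)$ with $\psi(0)=0$ and $\psi'=\pi q$. Thus $\psi$ is nondecreasing and concave, with $\psi'(0)=1/2$ and $\psi''(0)<0$. Together with $2\phi(s-t)=\|\Phi(s)-\Phi(t)\|^2$, this gives (ii).

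The left-hand side of (iii) is at least
\[
\psi(s^2)+\psi(t^2)-\psi(s^2+t^2)=-\int_0^{s^2}\!\!\int_0^{t^2}\psi''(a+a')\,da\,da'\ge c\,\phi(s)\phi(t).
\]
If $|t|\ge|s|/4$, this is in turn at least $c\,\phi(s)^2$. If $|t|<|s|/4$ and $|s|\le d_0$, with $d_0$ small, the left-hand side of (iii) is at least $\psi(s^2)-\psi(\frac{25}{32}s^2)\ge cs^2\ge c\,\phi(s)^2$.
\end{proof}

For $r>0$ we write $\phi_r(s):=\phi(s/\sqrt r)$.

\begin{lemma}[Finite differences]\label{lem:slicing}
Assume $MS(u,K)[\R^n]\le E$, and for $y\in\R^n$ set
\[
\mu_y:=\tfrac12|\nabla u\cdot y|^2\LL^n+|\nu\cdot y|\,\HH^{n-1}\llcorner J .
\]
\begin{enumerate}
\item[(i)] For all $r>0$, $y\in\R^n$ and Borel $f\ge0$,
\begin{multline*}
\frac1r\int f(x)\,\phi_r\big(u(x+ry)-u(x)\big)\,dx
+\frac18\int_0^1\!\!\int_{\{|\nabla u\cdot y|^2\ge16/r\}}f(z-try)|\nabla u\cdot y|^2\,dz\,dt\\
\le\int_0^1\!\!\int f(z-try)\,d\mu_y(z)\,dt .
\end{multline*}
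\item[(ii)] Let $\zeta:\R^n\to[0,1]$ be smooth, with $|\nabla\zeta|\le\kappa$ and $|\Delta\zeta|\le\kappa^2$. Let $V,W$ be linear combinations of $Z,Z'$ with coefficients in $[-\lambda,\lambda]$, where $\lambda\ge1$. Then, for all $r>0$, both
\[
\EE\int|\zeta(z+rW)-\zeta(z)|\,d\mu_V(z)
\]
and
\[
\frac1r\,\EE\int|\zeta(x+rW)-\zeta(x)|\,\phi_r\big(u(x+rV)-u(x)\big)\,dx
\]
are at most $C\kappa r\lambda^3E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi(t):=\nabla u(x+try)\cdot y$ and $\bar\xi:=\int_0^1\xi$. By Proposition \ref{properties}(ii), to prove (i) it suffices to check that for a.e. $x$
\[
\frac1r\phi_r\big(u(x+ry)-u(x)\big)+\frac18\int_{\{\xi^2\ge16/r\}}\xi^2\le\frac12\int_0^1\xi^2+\frac1r\,\mathcal N_{ry}(x).
\]
This is obvious if $\mathcal N_{ry}(x)\ge1$. Otherwise the first term is at most $\min\{1/r,\bar\xi^2/2\}$. If $\bar\xi^2>4/r$, it is thus at most $\frac14\int\xi^2$. If $\bar\xi^2\le4/r$, we use $\int\xi^2-\bar\xi^2=\int(\xi-\bar\xi)^2$ and the fact that $|\xi-\bar\xi|\ge|\xi|/2$ where $\xi^2\ge16/r$.

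For (ii), the Gaussian Poincar\'e inequality bounds the variance of $\zeta(z+\ell Z)$ by $\kappa^2\ell^2$, and the heat equation gives $|\EE\zeta(z+\ell Z)-\zeta(z)|\le\min\{1,\kappa^2\ell^2/2\}\le\kappa\ell$. Hence
\[
\EE|\zeta(z+\ell Z)-\zeta(z)|^2\le2\kappa^2\ell^2 .
\]
The first bound now follows from the Cauchy-Schwarz inequality, applied for each fixed $z$: indeed $W$ and $V$ are distributed as multiples of $Z$, and $V$ enters $\mu_V$ only through the one-dimensional Gaussians $\nabla u(z)\cdot V$ and $\nu(z)\cdot V$. For the second bound apply (i) with $y=V$ and $f=|\zeta(\cdot+rW)-\zeta|$, and then the first bound with $W-tV$ and $-tV$ in place of $W$.
\end{proof}

The last lemma of this section shows that if a function takes three different values, then this can be detected on three equally spaced points of a line. Given $u:\R^n\to\R$, let $\Theta(x_1,x_2,x_3)$ be the product of the smallest and the largest of the three numbers $\phi(u(x_i)-u(x_j))$, $i<j$, and let
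\[
A(x,y):=\phi\big(u(x+y)-u(x)\big)\,\phi\big(u(x-y)-u(x)\big).
\]

\begin{lemma}[Three points]\label{lem:geom}
We have $\Theta(x_1,x_2,x_3)\le81\max A(x_i,y)$, where the maximum is over $i\in\{1,2,3\}$ and over the vectors $y=\sum_j\alpha_jx_j$ with $(\alpha_1,\alpha_2,\alpha_3)$ a permutation of $(1,-1,0)$, $(2,-2,0)$ or $(2,-1,-1)$.
\end{lemma}

\begin{proof}
Consider the pseudo-distance $d(x,x'):=\phi(u(x)-u(x'))^{1/2}$. Let $a$ and $a'$ be the shortest and the longest side of the triangle, labelled so that $a=d(x_2,x_3)$. Then $d(x_1,x_2)$ and $d(x_1,x_3)$ are at least $a'/2$. Suppose that all the numbers $A(x_i,y)^{1/2}$ are smaller than $aa'/9$.

Looking at $A(x_1,2(x_3-x_2))$, and exchanging $x_2$ with $x_3$ if necessary, we find that $P:=x_1+2(x_3-x_2)$ satisfies $d(P,x_1)<a'/3$. Hence $d(P,x_3)>a'/6$. Let $P':=2x_2-x_1$. Since $x_2$ is the midpoint of $x_1$ and $P'$, we get $d(P',x_2)<2a/9$. Since $x_3$ is the midpoint of $P$ and $P'$, we get $d(P',x_3)<2a/3$. Therefore $a=d(x_2,x_3)<8a/9$, which is absurd.
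\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The natural radius for our estimates is $n$. Replacing $(u,K)$ with $(\sqrt n\,u(\cdot/n),nK)\in\M(B_{2n})$, inequality \eqref{eq:main} becomes
\begin{equation}\label{eq:goal}
\int_{B_n\setminus K}|\nabla u|^{\bar p}\le C|B_n| .
\end{equation}
We then replace $(u,K)$ with $(u\one_{B_{n+1}},(K\cap B_{n+1})\cup\partial B_{n+1})$. This pair is defined in $\R^n$, is a local minimizer in $B_{n+1}$, and by Proposition \ref{properties}(i)
\[
MS(u,K)[\R^n]\le 2\HH^{n-1}(\partial B_{n+1})\le E:=2|B_{n+1}|\le2e|B_n| .
\]
Fix a smooth radially nonincreasing cut-off $\zeta$, equal to $1$ in $B_n$ and to $0$ outside $B_{n+1/2}$, with $|\nabla\zeta|+|\Delta\zeta|\le C$. The bound on $\Delta\zeta$ can be achieved because $(n-1)/|x|\le1$ outside $B_n$. For $r>0$ define
\[
F(r):=\frac1r\,\EE\int\zeta(x)\,\phi_r\big(u(x+rY)-u(x)\big)\,dx,\qquad D(r):=\int\zeta\,d\mu_{u,K}-F(r),
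\]
and, with $u^\pm(x):=u(x\pm rZ)-u(x)$,
\[
R(r):=\frac1r\,\EE\int\zeta\Big(\phi_r(u^+)\phi_r(u^-)+\phi_r(u^+)^2\one_{\{|u^+|^2\le d_0^2r/2\}}\Big)dx,\qquad S(r):=\int_0^rR(\varrho)\,\frac{d\varrho}\varrho .
\]

The strategy is as follows. The deficit $D(r)$ is the part of the energy which is invisible at scale $r$. For any pair, it controls the energy carried by $\{|\nabla u|^2\ge1/r\}$, and also the sum of the remainders $R$ over \emph{all} scales below $r$ (Lemma \ref{lem:lower}). On the other hand, from an average of $u$ at scale $r$ we build a random competitor whose expected energy is $F(r)$ up to an error (Lemma \ref{main lemma}), and this error is controlled by the remainders at scales \emph{comparable} to $r$ (Lemma \ref{lem:error}). For a minimizer, then, a sum over all small scales is bounded by its first few terms, and so it decays like a power of $r$. The dimension plays no role because only one-dimensional marginals of $Y$ and Bessel's inequality are used.

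\begin{lemma}\label{lem:lower}
For all $r>0$,
\begin{equation}\label{eq:lower}
\int_{\{|\nabla u|^2\ge1/r\}}\zeta|\nabla u|^2+S(r)\le C\big(D(r)+CrE\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:slicing}(i) with $f=\zeta$ and $y=Y$, and take expectations. By Lemma \ref{lem:slicing}(ii), used conditionally on $\Lambda$, we may replace $\zeta(z-trY)$ with $\zeta(z)$ at the cost of $CrE$. By \eqref{eq:moments}, $\EE\mu_Y\le\mu_{u,K}$. Moreover
\[
\EE\big[|a\cdot Y|^2\one_{\{|a\cdot Y|^2\ge16/r\}}\big]\ge c|a|^2\qquad\text{if }|a|^2\ge1/r,
\]
since the law of $a\cdot Y/|a|$ does not depend on $n$. This bounds the first term in \eqref{eq:lower}, and shows in particular that $D(r)\ge-CrE$.

Set $s:=(u(x+rY)-u(x))/\sqrt r$ and $t:=(u(x)-u(x-rY))/\sqrt r$. By the symmetry of $Y$ for the first formula, and by a translation and Lemma \ref{lem:slicing}(ii) for the second,
\[
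F(r)=\frac1{2r}\EE\int\zeta\,\big(\phi(s)+\phi(t)\big),\qquad F(2r)\le\frac1{2r}\EE\int\zeta\,\phi\Big(\frac{s+t}{\sqrt2}\Big)+CrE .
\]
We subtract, use Lemma \ref{lem:kernel}(iii), and keep only the event $1\le\Lambda\le2$. On this event $\varrho:=\Lambda r$ satisfies $\phi_r\ge\phi_\varrho$ and $r\ge\varrho/2$. Hence
\[
D(2r)-D(r)\ge c\int_r^{2r}R(\varrho)\,\frac{d\varrho}\varrho-CrE .
\]
Summing over the scales $2^{-j}r$, $j\ge1$, and using $D(2^{-j}r)\ge-C2^{-j}rE$, we get the bound on $S(r)$.
\end{proof}

Minimality will give the following converse.

\begin{proposition}\label{prop:upper}
There is a measure $m$ on $(0,\infty)$, independent of $n$ and of $(u,K)$, with $\int(1+\lambda)\,dm(\lambda)<\infty$, such that for all $r>0$
\[
D(r)\le\int R(\lambda r)\,dm(\lambda)+CrE .
\]
\end{proposition}

Since $D\le E$, we may assume $r\le1/4$. \emph{Until the end of the proof of the proposition we fix $r$ and work at unit scale:} we replace $u$, $K$, $\zeta$, $E$ with $r^{-1/2}u(r\,\cdot)$, $K/r$, $\zeta(r\,\cdot)$, $r^{1-n}E$. The new functions $D(\lambda)$ and $R(\lambda)$ are the old $r^{1-n}D(\lambda r)$ and $r^{1-n}R(\lambda r)$. Now $|\nabla\zeta|\le Cr$ and $|\Delta\zeta|\le Cr^2$, the pair is minimizing in a ball which contains the $2$-neighbourhood of the support of $\zeta$, and we have to prove
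\begin{equation}\label{eq:unit}
D(1)\le\int R\,dm+CrE .
\end{equation}

Let $\pi_x$ be the law of $u(x+Y)$, and define
\[
U:=\Phi(u),\qquad g:=G*U,\qquad h(x,s):=\langle g(x),\Phi(s)\rangle=\int k(s-t)\,d\pi_x(t).
\]
The map $g:\R^n\to\X$ is $C^1$ with bounded gradient, and $g-\Delta g=U$. We write $|\nabla g|^2:=\sum_i\|\partial_ig\|^2$. The function $h(x,\cdot)$ is smooth, nonnegative and vanishes at infinity, so the following extrema are attained:
\begin{align*}
\delta(x)&:=1-\max_sh(x,s)=\min_s\int\phi(t-s)\,d\pi_x(t),\\
\eta(x)&:=1-\max_{|s-s'|\ge5L}\big(h(x,s)+h(x,s')\big)=\min_{|s-s'|\ge5L}\int\min\{\phi(t-s),\phi(t-s')\}\,d\pi_x(t).
\end{align*}
These Lipschitz functions measure how far $u$ is, near $x$, from taking one value and two values respectively. We also set
\[
\omega:=1-\|g\|^2,\qquad b(x):=\EE\big[(1+\Lambda^{-1})\,\phi\big(u(x+Y)-u(x)\big)\big].
\]
Finally, for $j\in\mathbb Z$ let $I_j$ be the open interval of length $3L$ centred at $jL$. Discarding those $j$ for which $u^{-1}(I_j)$ is negligible, we put
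\[
M_j:=G*\one_{I_j}(u)>0,\qquad z_j:=\frac{G*(\one_{I_j}(u)U)}{M_j},\qquad \Gamma:=\sum_jM_j|\nabla z_j|^2 .
\]

\begin{lemma}\label{lem:smooth}
The following hold.
\begin{enumerate}
\item[(i)] $0\le\eta\le\delta\le\omega\le2b\le C$, $\ \|g-U\|^2+|\nabla g|^2\le Cb$, and $\int b\le CE$.
\item[(ii)] $\displaystyle\int\zeta\big(|\nabla g|^2+\|g-U\|^2\big)\le F(1)+CrE$.
\item[(iii)] $\displaystyle\int\zeta\,\delta\,\Gamma\le C\int\zeta\,\eta\, b+CrE$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\omega(x)=\iint\phi(s-t)\,d\pi_x\,d\pi_x\ge\delta(x)$ and
\[
\omega(x)+\|g(x)-U(x)\|^2=\EE\|U(x+Y)-U(x)\|^2\le2b(x).
\]
The coordinates $Z_i$ of $Z$ are orthonormal, so Bessel's inequality gives
\[
|\nabla\,\EE\,U(x+\lambda Z)|^2=\lambda^{-2}\sum_i\big\|\EE\big[(U(x+\lambda Z)-U(x))Z_i\big]\big\|^2\le2\lambda^{-2}\,\EE\,\phi\big(u(x+\lambda Z)-u(x)\big).
\]
Averaging in $\lambda=\Lambda$ and using the Cauchy-Schwarz inequality, $|\nabla g|^2\le2\,\EE[\Lambda^{-1}]\,b$. By Lemma \ref{lem:slicing}(i), $\int b\le\EE[(1+\Lambda^{-1})(\Lambda+\Lambda^2)]\,E$. This proves (i).

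Let $Q_j:=M_j(1-\|z_j\|^2)$. The functions $M_j$ and $z_j$ are in $C^1\cap W^{2,2}_{\rm loc}$, and
\[
\Delta(M_j\|z_j\|^2)=2M_j|\nabla z_j|^2+2\langle z_j,\Delta(M_jz_j)\rangle-\|z_j\|^2\Delta M_j .
\]
Since $(1-\Delta)M_j=\one_{I_j}(u)$ and $(1-\Delta)(M_jz_j)=\one_{I_j}(u)U$, we obtain
\begin{equation}\label{eq:Q}
(1-\Delta)Q_j=\one_{I_j}(u)\|U-z_j\|^2+2M_j|\nabla z_j|^2 .
\end{equation}
The same computation with $\R$ in place of $I_j$ gives
\begin{equation}\label{eq:omega}
(1-\Delta)\omega=\|U-g\|^2+2|\nabla g|^2\le Cb .
\end{equation}
As $\omega+\|U-g\|^2=2(1-\langle g,U\rangle)$, the identity in \eqref{eq:omega} can be written as
\[
|\nabla g|^2+\|g-U\|^2=1-\langle g,U\rangle-\tfrac12\Delta\omega .
\]
Since $\int\zeta(1-\langle g,U\rangle)=F(1)$ and $|\int\omega\Delta\zeta|\le CrE$, (ii) follows.

For (iii), observe that $Q_j(x)=\min_{z\in\X}\int_{I_j}\|\Phi(t)-z\|^2\,d\pi_x(t)$. Let $(s,s')$ be optimal for $\eta(x)$. The interval $I_j$ misses one of $(s-L,s+L)$ and $(s'-L,s'+L)$, say the second. Choosing $z=\Phi(s)$, we get
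\[
Q_j(x)\le2\int_{I_j}\min\{\phi(t-s),\phi(t-s')\}\,d\pi_x(t).
\]
No point lies in more than three of the $I_j$, so $\sum_jQ_j\le6\eta$. We now test \eqref{eq:Q} with $\zeta\omega$, and use \eqref{eq:omega} and $|\nabla\omega|\le C$:
\[
2\int\zeta\omega M_j|\nabla z_j|^2\le\int Q_j\big(\zeta(1-\Delta)\omega-2\nabla\zeta\cdot\nabla\omega-\omega\Delta\zeta\big)\le C\int Q_j(\zeta b+r).
\]
Summing over $j$ and using $\delta\le\omega$ and $\int\eta\le CE$, we obtain (iii).
\end{proof}

We come to the main construction. It is essential that the first two terms in \eqref{eq:round} have coefficient exactly $1$.

\begin{lemma}[The competitor]\label{main lemma}
There is a random pair $(v,H)$, with $H\subset\R^n$ closed and $v$ locally bounded in $\R^n$ and of class $C^1$ outside $H$, such that the measure $\EE\mu_{v,H}$ has a density $\mathfrak e$ which satisfies almost everywhere
\begin{gather}
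\mathfrak e\le|\nabla g|^2+\|g-U\|^2+C\delta\,(\eta+\Gamma),\label{eq:round}\\
\mathfrak e+\EE\,\phi(v-u)\le Cb.\label{eq:crude}
\end{gather}
\end{lemma}

\begin{proof}
Let $\delta_*,\eps\in(0,1/2)$ be small absolute constants, to be fixed in Steps 1 and 2, and consider the open sets
\[
\Omega_1:=\{\delta<\delta_*\},\qquad\Omega_2:=\{\eta<\eps\delta\}.
\]
We often omit $x$, and primes on $h$ denote derivatives in $s$. For each $x$, let $s_1$ be a maximum point of $h$, so that $h(s_1)=1-\delta$.

\medskip\noindent
\textit{Step 1.} We claim that in $\Omega_1$ the point $s_1$ is unique, and
\begin{equation}\label{eq:hess1}
-h''(s_1)\ge1-C\delta\ge1/2 .
\end{equation}
Indeed, $\int\phi(t-s_1)\,d\pi=\delta$ implies $\|h-k(\cdot-s_1)\|_{C^2(\R)}\le C\sqrt\delta$. Since $k$ has a unique and nondegenerate maximum point, so does $h$ if $\delta_*$ is small. The bound \eqref{eq:hess1} follows from $1+k''\le C\phi$.

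\medskip\noindent
\textit{Step 2.} We claim that in $\Omega_2$ the function $h(y)+h(y')$ has a unique maximum point $(s_-,s_+)$ on $\{y'-y\ge2L\}$, that $s_\pm$ are critical points of $h$, that $s_+-s_-\ge3L$, and that $s_1\in\{s_-,s_+\}$. Moreover, calling $s_2$ the other point,
\begin{equation}\label{eq:two}
\delta/2\le\delta-\eta\le h(s_2)\le\delta,\qquad h(s_1)\ge1/4,\qquad -h''(s_\pm)\ge h(s_\pm)/2 .
\end{equation}

Note first that, since $h\le1-\delta$,
\begin{equation}\label{eq:both}
h(y)+h(y')\ge1-\eta\quad\Longrightarrow\quad h(y),\,h(y')\ge\delta-\eta\ge\delta/2 .
\end{equation}
Let $(s,s')$ be optimal for $\eta$. If $|y-s|\ge L$, then $k$ and $k'$ vanish at $y-s$, so $k(y-t)\le C\phi(t-s)$ for all $t$. The same holds for $s'$. Hence, if $\eps$ is small,
\[
h\le C\eta<\delta/2\qquad\text{outside }(s-L,s+L)\cup(s'-L,s'+L).
\]
Let $I:=(s-2L,s+2L)$. By \eqref{eq:both}, $\pi(I)\ge h(s)\ge\delta/2$. On $I$ we have $\phi(\cdot-s')=1$, so
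\[
\int_I|t-s|^2\,d\pi\le C\eta\le C\eps\,\pi(I).
\]
For $|y-s|\le L$ only the points $t\in I$ contribute to $h(y)$, and therefore
\[
\big\|h/\pi(I)-k(\cdot-s)\big\|_{C^2([s-L,s+L])}\le C\sqrt\eps .
\]
If $\eps$ is small, $h$ has a unique maximum point in $[s-L,s+L]$. It is an interior point, and there $-h''\ge\pi(I)/2\ge h/2$. The same is true near $s'$. Call these two points $s_-<s_+$. They are at least $3L$ apart, one of them is $s_1$, and $h(s_-)+h(s_+)\ge1-\eta$. By \eqref{eq:both}, any maximizing pair on $\{y'-y\ge2L\}$ has one point in each of the two intervals, so it equals $(s_-,s_+)$. The remaining bounds in \eqref{eq:two} follow from $1-\eta\le h(s_1)+h(s_2)\le1$.

As $\Phi(s_1)$ and $\Phi(s_2)$ are orthonormal and $\langle g,U\rangle\le h(s_1)$, we also get in $\Omega_2$
\begin{equation}\label{eq:potential}
\|g-U\|^2\ge h(s_1)^2+h(s_2)^2-2h(s_1)+1=\delta^2+h(s_2)^2\ge2\delta^2-2\delta\eta .
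\end{equation}

\medskip\noindent
\textit{Step 3.} We estimate some derivatives. The map $x\mapsto h(x,\cdot)\in C_0(\R)$ is continuous. By uniqueness, $s_1$ is thus continuous in $\Omega_1$ and $s_\pm$ are continuous in $\Omega_2$. By the implicit function theorem they are $C^1$, and each of them satisfies $\nabla s=-\langle\nabla g,\Phi'(s)\rangle/h''(s)$. Put
\[
T_1:=|\langle\nabla g,\Phi'(s_1)\rangle|,\qquad T_2:=|\langle\nabla g,\Phi'(s_2)\rangle|\,\one_{\Omega_2},\qquad N:=\big(|\nabla g|^2-T_1^2\big)^{1/2}.
\]
By \eqref{eq:hess1} and \eqref{eq:two}, the corresponding branches satisfy
\begin{equation}\label{eq:grads}
|\nabla s_1|^2\le(1+C\delta)T_1^2\quad\text{in }\Omega_1\cup\Omega_2,\qquad|\nabla s_2|\le4T_2/\delta\quad\text{in }\Omega_2 .
\end{equation}
Since $\Phi'(s_1)$ is a unit vector, for all $\xi\in\X$
\begin{equation}\label{eq:split}
|\langle\nabla g,\xi\rangle|\le N\|\xi\|+T_1|\langle\xi,\Phi'(s_1)\rangle| .
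\end{equation}
In $\Omega_2$ define the $C^1$ function $f:=\frac12\big(1+h(s_+)-h(s_-)\big)$, with values in $[0,1]$. Its gradient is $\frac12\langle\nabla g,\Phi(s_+)-\Phi(s_-)\rangle$, and $\Phi(s_\pm)\perp\Phi'(s_1)$. Hence
\begin{equation}\label{eq:f}
\min\{f,1-f\}=\tfrac12\big(\delta+h(s_2)\big)\le\delta,\qquad|\nabla f|\le N/\sqrt2 .
\end{equation}

We claim that almost everywhere
\begin{equation}\label{eq:deltaeta}
|\nabla\delta|+|\nabla\eta|\le CN+C\sqrt\delta\,T_1 .
\end{equation}
At a point of differentiability, $\nabla\delta=-\langle\nabla g,\Phi(s_1)\rangle$ and $\nabla\eta=-\langle\nabla g,\Phi(s)+\Phi(s')\rangle$, where $(s,s')$ is optimal for $\eta$. By \eqref{eq:split} it suffices to show that $|k'(s-s_1)|+|k'(s'-s_1)|\le C\sqrt\delta$, and we may assume $\delta<1/4$. By the subadditivity of $\sqrt\phi$,
\[
\min\{\phi(s-s_1),\phi(s'-s_1)\}\le2\int\Big(\phi(t-s_1)+\min\{\phi(t-s),\phi(t-s')\}\Big)d\pi\le4\delta<1 .
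\]
So one of the two points lies within $\min\{L,C\sqrt\delta\}$ of $s_1$, and the other is farther than $L$ from it. This proves \eqref{eq:deltaeta}.

Next we claim that
\begin{equation}\label{eq:T}
T_1^2\le\Gamma,\qquad T_2^2\le\delta\,\Gamma .
\end{equation}
Fix $x$ and $i\in\{1,2\}$, and choose $j$ with $|s_i-jL|\le L/2$. Then $\Phi(t)\perp\Phi'(s_i)$ for $t\notin I_j$, so $\langle g,\Phi'(s_i)\rangle=M_j\langle z_j,\Phi'(s_i)\rangle$ identically in $\R^n$, with $s_i=s_i(x)$ frozen. This function vanishes at $x$. Differentiating there, we find $T_i\le M_j|\nabla z_j|$, whence $T_i^2\le M_j\Gamma$. Now $M_j\le1$ in general. If $i=2$, then $I_j$ is at distance at least $L$ from $s_1$, and so $M_j=\pi(I_j)\le\delta$.

\medskip\noindent
\textit{Step 4.} We define the competitor. Let $\tau\in(0,1)$ be random with density $4\min\{\tau,1-\tau\}$. Then $\hat\tau:=\min\{\tau,1-\tau\}$ has density $8\hat\tau$ on $(0,1/2)$. Let $\theta$ be independent of $\tau$ and uniform in $(\eps/2,\eps)$. Set
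\[
O_1:=\{\delta<\delta_*\hat\tau\}\subset\Omega_1,\qquad O_2:=\{\eta<\theta\delta\}\subset\Omega_2,\qquad H:=\partial(O_1\cup O_2)\cup\big(O_2\cap\{f=\tau\}\big),
\]
and
\[
v:=\begin{cases}s_1&\text{in }O_1,\\ s_+&\text{in }O_2\cap\{f>\tau\},\\ s_-&\text{in }O_2\cap\{f<\tau\},\\ 0&\text{elsewhere.}\end{cases}
\]
In $O_1\cap O_2$ we have $\min\{f,1-f\}<\hat\tau$ by \eqref{eq:f}. So $f\ne\tau$ there, and the two prescriptions agree. It follows that $H$ is closed and that $v$ is $C^1$ outside $H$.

At a point of $O_2\setminus H$, the value $s_2$ is selected only if $\hat\tau<\min\{f,1-f\}\le\delta$. By \eqref{eq:two}, $h(x,v(x))\ge\hat\tau/2$ in $(O_1\cup O_2)\setminus H$. Since $h(x,\cdot)$ vanishes at infinity locally uniformly in $x$, the function $v$ is locally bounded.

\medskip\noindent
\textit{Step 5.} We compute the expected energy. The value $s_2$ is selected with probability at most $4\delta^2$, so \eqref{eq:grads} gives
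\[
\EE\big[|\nabla v|^2\one_{\R^n\setminus H}\big]\le(1+C\delta)T_1^2+CT_2^2 .
\]
By the coarea formula and \eqref{eq:f}, the expectation of $\HH^{n-1}\llcorner(O_2\cap\{f=\tau\})$ has density at most
\[
4\min\{f,1-f\}|\nabla f|\,\one_{\Omega_2}\le2\sqrt2\,\delta N .
\]
The rest of $H$ is contained in
\[
\{\delta=\delta_*\hat\tau,\ \eta\ge\eps\delta/2\}\cup\{\eta=\theta\delta,\ \delta\ge\delta_*\hat\tau\}.
\]
For the first set we apply the coarea formula to $\delta$, integrating in $\hat\tau$. For the second we apply it to $\eta/\delta$ in $\{\delta>0\}$, integrating in $\theta$, and we note that $\delta\ge\delta_*\hat\tau$ has probability at most $C\delta^2$. Using $\eta\le\delta$ and \eqref{eq:deltaeta}, the resulting density is at most
\[
C\big(\delta|\nabla\delta|+\delta^2|\nabla(\eta/\delta)|\big)\one_{\{\eta\ge\eps\delta/2\}}\le C\big(\delta N+\delta^{3/2}T_1\big)\one_{\{\eta\ge\eps\delta/2\}} .
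\]

\medskip\noindent
\textit{Step 6.} We add the three contributions. Where $\eta<\eps\delta/2$ the last one is absent, and we use $2\sqrt2\,\delta N\le N^2+2\delta^2$. Elsewhere we use $C\delta N\le N^2+C\delta^2$ and $\delta^{3/2}T_1\le\delta^2+\delta T_1^2$. Since $T_1^2+N^2=|\nabla g|^2$, we get
\[
\mathfrak e\le|\nabla g|^2+C(\delta T_1^2+T_2^2)+\begin{cases}2\delta^2&\text{where }\eta<\eps\delta/2,\\ C\delta^2&\text{where }\eta\ge\eps\delta/2 .\end{cases}
\]
In the first case we apply \eqref{eq:potential}, and in the second $\delta^2\le C\delta\eta$. Together with \eqref{eq:T}, this proves \eqref{eq:round}. The same display gives $\mathfrak e\le C(|\nabla g|^2+\delta^2)\le Cb$.

Finally, $x\in O_1$ except with probability at most $C\delta^2$, and in that case
\[
\phi(v(x)-u(x))\le2\int\big(\phi(t-s_1)+\phi(t-u(x))\big)\,d\pi_x(t)\le2\delta+2b .
\]
This completes the proof of \eqref{eq:crude}.
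\end{proof}

Minimality enters through a joining argument of a standard kind.

\begin{lemma}\label{lem:glue}
We have $\int\zeta\,d\mu_{u,K}\le\int\zeta\,\mathfrak e+CrE$.
\end{lemma}

\begin{proof}
Since $\int\mathfrak e\le CE$, almost every realization of $(v,H)$ has finite energy; fix one. Write $\zeta(x)=\bar\zeta(|x|)$, and let $t$ be in the support of $\bar\zeta'$ and $\gamma\in(1,2)$. Let $\mathcal A_t:=\overline B_{t+1}\setminus B_t$ and $\chi(x):=\min\{1,(t+1-|x|)^+\}$. Define $w:=0$ on $\mathcal A_t\cap\{|v-u|>\gamma\}$ and $w:=\chi v+(1-\chi)u$ elsewhere, and
\begin{multline*}
K':=(K\setminus B_t)\cup(H\cap\overline B_{t+1})\cup\{x\in\mathcal A_t\setminus(K\cup H):|v-u|=\gamma\}\\
\cup\{x\in\partial\mathcal A_t\setminus(K\cup H):|v-u|\ge\gamma\}.
\end{multline*}
Since $v-u$ is $C^1$ outside $K\cup H$, the set $K'$ is closed and $w$ is locally Lipschitz outside $K'$. Moreover $w$ is bounded in $B_{t+1}$, and in $\mathcal A_t$
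\[
|\nabla w|^2\le C\big(|\nabla u|^2+|\nabla v|^2+\phi(v-u)\big).
\]
By minimality, $\mu_{u,K}(B_t)\le\mu_{w,K'}(\overline B_{t+1})$. We average this in $\gamma$. By the coarea formula, the level set $\{|v-u|=\gamma\}$ contributes at most
\[
\int_{\mathcal A_t\cap\{|v-u|\ge1\}}|\nabla v-\nabla u|\le C\int_{\mathcal A_t}\big(|\nabla u|^2+|\nabla v|^2+\phi(v-u)\big).
\]
Thus, with $\tilde\mu:=\mu_{u,K}+\mu_{v,H}+\phi(v-u)\LL^n$,
\[
\mu_{u,K}(B_t)\le\mu_{v,H}(B_t)+C\tilde\mu(\mathcal A_t)+C\int_{\partial\mathcal A_t}\phi(v-u)\,d\HH^{n-1}
\]
for a.e. $t$. Integrating against $-\bar\zeta'(t)\,dt$, where $0\le-\bar\zeta'\le Cr$, we obtain
\[
\int\zeta\,d\mu_{u,K}\le\int\zeta\,d\mu_{v,H}+Cr\,\tilde\mu(\R^n).
\]
It remains to take expectations, since $\EE\tilde\mu(\R^n)\le CE$ by \eqref{eq:crude} and Lemma \ref{lem:smooth}(i).
\end{proof}

\begin{lemma}\label{lem:error}
There is a measure $m$ as in Proposition \ref{prop:upper} such that
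\[
\int\zeta\,\eta\,b\le\int R\,dm+CrE .
\]
\end{lemma}

\begin{proof}
For points $x_1,x_2,x_3$ write $u_i:=u(x_i)$ and $\phi_{ij}:=\phi(u_i-u_j)$. Take $x_1=x$, $x_2=x+Y$, $x_3=x+Y'$, and let $\EE'$ be the expectation in $Y'$. If $|u_1-u_2|\ge5L$, then $\eta(x)\le\EE'\min\{\phi_{13},\phi_{23}\}$ by the definition of $\eta$. In every case
\[
\eta(x)\le\delta(x)\le\EE'\phi_{13}\le2\,\EE'\min\{\phi_{13},\phi_{23}\}+2\phi_{12}.
\]
Since $\phi_{12}\min\{\phi_{13},\phi_{23}\}\le\Theta(x_1,x_2,x_3)$, it follows that
\begin{equation}\label{eq:eta1}
\eta(x)\,\phi_{12}\le2\,\EE'\Theta(x,x+Y,x+Y')+2\phi_{12}^2\one_{\{|u_1-u_2|<5L\}} .
\end{equation}
Next, for an arbitrary third point $x_3$,
\begin{equation}\label{eq:eta2}
\phi_{12}^2\one_{\{|u_1-u_2|<5L\}}\le\Theta(x_1,x_2,x_3)+8\sum_{i=1,2}\phi_{i3}^2\one_{\{|u_i-u_3|<6L\}} .
\end{equation}
This is clear if $\phi_{12}$ is the smallest of the three numbers $\phi_{ij}$. If it is not, then one of $|u_1-u_3|$, $|u_2-u_3|$ is less than $L$. So both are less than $6L$ when the left-hand side is nonzero, and we use $\phi_{12}\le2\phi_{13}+2\phi_{23}$. We apply \eqref{eq:eta2} with $x_3=x+\lambda_0Z'$, where $\lambda_0:=\max\{1,72L^2/d_0^2\}$.

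Now condition on $\Lambda$ and $\Lambda'$, and set
\[
\tilde A(x,y):=\phi\big(u(x+y)-u(x)\big)^2\one_{\{|u(x+y)-u(x)|<6L\}} .
\]
By \eqref{eq:eta1}, \eqref{eq:eta2} and Lemma \ref{lem:geom}, the conditional expectation of $\int\zeta\,\eta\,\phi_{12}\,dx$ is at most $C$ times the sum of a fixed finite list of terms of the form
\[
\EE\int\zeta(x)A(x+W,V)\,dx\qquad\text{or}\qquad\EE\int\zeta(x)\tilde A(x+W,V)\,dx .
\]
Here $V$ and $W$ are linear combinations of $Z,Z'$ with coefficients bounded by $\lambda:=2(\Lambda+\Lambda'+\lambda_0)$. The vector $V$ is distributed as $\ell Z$, where $\ell\in(0,2\lambda]$ is a function of $\Lambda,\Lambda'$ which does not depend on $n$. In the terms containing $\tilde A$ we have $\ell\ge\lambda_0$.

Both $A(x,V)$ and $\tilde A(x,V)$ are at most $\phi(u(x+V)-u(x))$. Hence, by a translation and Lemma \ref{lem:slicing}(ii), we can remove $W$ at the cost of $Cr\lambda^3E$. Moreover $\phi\le\max\{1,\ell\}\,\phi_\ell$, and $(6L)^2\le d_0^2\ell/2$ when $\ell\ge\lambda_0$. So each term is at most
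\[
(1+\ell)^3R(\ell)+Cr\lambda^3E .
\]
We multiply by $1+\Lambda^{-1}$ and integrate in $\Lambda,\Lambda'$. This proves the lemma, with $m$ defined by $\int\psi\,dm:=C\sum\EE[(1+\Lambda^{-1})(1+\ell)^3\psi(\ell)]$, the sum being over the terms in the list. All nonnegative moments of $m$ are finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By Lemma \ref{lem:glue}, \eqref{eq:round} and Lemma \ref{lem:smooth},
\[
\int\zeta\,d\mu_{u,K}\le F(1)+C\int\zeta\,\eta\,b+CrE .
\]
Lemma \ref{lem:error} now gives \eqref{eq:unit}, after multiplying $m$ by a constant.
\end{proof}

We return to the original scale and conclude.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P(r):=\int_{\{|\nabla u|^2\ge1/r\}}\zeta|\nabla u|^2+S(r)$, a nondecreasing function of $r$. It is bounded by $CE$: indeed $S(1)\le CE$ by Lemma \ref{lem:lower}, while $R(\varrho)\le E/\varrho$ for all $\varrho$. By Lemma \ref{lem:lower} and Proposition \ref{prop:upper},
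\[
P(\varrho)\le C\int R(\lambda\varrho)\,dm(\lambda)+C\varrho E .
\]
Integrating over $(0,r)$ against $d\varrho/\varrho$, we get for every $\sigma\in(0,1)$
\begin{equation}\label{eq:iter}
\frac1\sigma P(e^{-1/\sigma}r)\le\int_0^rP(\varrho)\,\frac{d\varrho}\varrho\le C\int P(\lambda r)\,dm(\lambda)+CrE .
\end{equation}
For $r_0\in(0,1)$ let $X:=\sup_{r>0}P(r)/\max\{r,r_0\}^\sigma$, which is finite. If $r\le1$, then \eqref{eq:iter} and $\int(1+\lambda)\,dm<\infty$ yield
\[
P(e^{-1/\sigma}r)\le C_1\sigma(X+E)\max\{r,r_0\}^\sigma\le eC_1\sigma(X+E)\max\{e^{-1/\sigma}r,r_0\}^\sigma,
\]
where $C_1\ge1$ is absolute and independent of $\sigma$. For $\varrho\ge e^{-1/\sigma}$ we simply have $P(\varrho)\le CE\le eCE\varrho^\sigma$. Choosing $\sigma:=1/(2eC_1)$, we find $X\le\frac12X+CE$. Letting $r_0\to0$, we conclude that $P(r)\le CEr^\sigma$. In particular
\[
\int_{B_n\cap\{|\nabla u|^2\ge t\}}|\nabla u|^2\le CE\min\{1,t^{-\sigma}\}\qquad\forall\,t>0 .
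\]
Multiplying by $\frac\sigma2t^{\sigma/2-1}$ and integrating in $t$ gives \eqref{eq:goal}, and hence \eqref{eq:main}, with $\bar p=2+\sigma$.

\smallskip
It remains to show that $u=ax_1$, $K=\emptyset$ is minimizing in $B_2$ when $a^2=n/10$. Let $(v,H)$ be a competitor of finite energy, $w:=v-u$, $\ell:=2a/n$, and $T:=\max\{-\ell,\min\{w,\ell\}\}$. Extended by zero, $T$ is a compactly supported $SBV$ function which jumps only on $H$. Testing $DT$ with $e_1$, and $D(T^2)$ with the field $x$, we get
\[
\Big|\int\partial_1T\Big|\le2\ell\,\HH^{n-1}(H),\qquad n\int T^2\le4\int|T||\nabla T|+2\ell^2\HH^{n-1}(H),
\]
where $\nabla T$ is the approximate gradient. We multiply the second inequality by $n/4$ and use $n|T||\nabla T|\le\frac{n^2}4T^2\one_{\{|w|<\ell\}}+|\nabla T|^2$. This gives
\[
a^2\big|\{|w|\ge\ell\}\big|\le\int|\nabla T|^2+\frac{2a^2}n\HH^{n-1}(H).
\]
Therefore the energy of $(v,H)$ exceeds that of $(u,\emptyset)$ by at least
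\[
\int\big(|\nabla T|^2+2a\,\partial_1T\big)-a^2\big|\{|w|\ge\ell\}\big|+\HH^{n-1}(H)\ge\Big(1-\frac{10a^2}n\Big)\HH^{n-1}(H)=0 .\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:fidelity}
The exponent $\bar p$ also works for bounded local minimizers of
\[
MS(u,K)+\alpha\int|u-u_0|^2,\qquad\alpha>0,\quad u_0\in L^\infty,
\]
with a constant depending on $n$, $\alpha$, $\|u\|_\infty$ and $\|u_0\|_\infty$. Indeed $u$ is still $C^1$ outside $K$, and the bound in Proposition \ref{properties}(i) holds up to a volume term. Apart from this, minimality was used only in Lemma \ref{lem:glue}. There, after truncating the competitor $w$, the fidelity term adds an error bounded by a multiple of $\int\min\{1,|w-u|\}$. In the original scale this is at most a multiple of
\[
\int_{B_{n+1}}\Big(\sqrt{r\,\phi_r(v-u)}+\phi_r(v-u)\Big),
\]
whose expectation is $O(r)$, because $\EE\int\phi_r(v-u)\le CrE$ by \eqref{eq:crude}. Thus only the term $CrE$ in Proposition \ref{prop:upper} is affected, and its size has no influence on the choice of $\sigma$.
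\end{remark}

\begin{thebibliography}{99}

\bibitem{AFH} L. Ambrosio, N. Fusco, J. E. Hutchinson, \emph{Higher integrability of the gradient and dimension of the singular set for minimisers of the Mumford-Shah functional}, Calc. Var. Partial Differential Equations 16 (2003), 187--215.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AV} S. Amstutz, N. Van Goethem, \emph{Topology optimization methods with gradient-free perimeter approximation}, Interfaces Free Bound. 14 (2012), 401--430.

\bibitem{BD} A. Bonnet, G. David, \emph{Cracktip is a global Mumford-Shah minimizer}, Ast\'erisque 274 (2001).

\bibitem{Dea} F. Deangelis, \emph{Solution of the Mumford-Shah conjecture}, preprint (2026), arXiv:2609.26732.

\bibitem{DeG} E. De Giorgi, \emph{Free discontinuity problems in calculus of variations}, in: Frontiers in pure and applied mathematics, North-Holland, 1991, 55--62.

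\bibitem{DCL} E. De Giorgi, M. Carriero, A. Leaci, \emph{Existence theorem for a minimum problem with free discontinuity set}, Arch. Ration. Mech. Anal. 108 (1989), 195--218.

\bibitem{DLF} C. De Lellis, M. Focardi, \emph{Higher integrability of the gradient for minimizers of the 2d Mumford-Shah energy}, J. Math. Pures Appl. 100 (2013), 391--409.

\bibitem{DFR} C. De Lellis, M. Focardi, B. Ruffini, \emph{A note on the Hausdorff dimension of the singular set for minimizers of the Mumford-Shah energy}, arXiv:1403.3388.

\bibitem{DPF} G. De Philippis, A. Figalli, \emph{Higher integrability for minimizers of the Mumford-Shah functional}, Arch. Ration. Mech. Anal. 213 (2014), 491--502.

\bibitem{Foc} M. Focardi, \emph{Fine regularity results for Mumford-Shah minimizers: porosity, higher integrability and the Mumford-Shah conjecture}, in: Free discontinuity problems, Edizioni della Normale, 2016; arXiv:1610.03784.

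\bibitem{Gob} M. Gobbino, \emph{Finite difference approximation of the Mumford-Shah functional}, Comm. Pure Appl. Math. 51 (1998), 197--228.

\bibitem{KNOW} P. Kothari, A. Nayyeri, R. O'Donnell, C. Wu, \emph{Testing surface area}, Proceedings of the ACM-SIAM Symposium on Discrete Algorithms, 2014.

\bibitem{MS} F. Maddalena, S. Solimini, \emph{Regularity properties of free discontinuity sets}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 675--685.

\bibitem{MM} L. Modica, S. Mortola, \emph{Un esempio di $\Gamma$-convergenza}, Boll. Un. Mat. Ital. B 14 (1977), 285--299.

\bibitem{MuS} D. Mumford, J. Shah, \emph{Optimal approximations by piecewise smooth functions and associated variational problems}, Comm. Pure Appl. Math. 42 (1989), 577--685.

\bibitem{Nee} J. Neeman, \emph{Testing surface area with arbitrary accuracy}, Proceedings of the ACM Symposium on Theory of Computing, 2014.

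\bibitem{OAI} OpenAI, \emph{Interior regularity of planar Mumford-Shah minimizers}, preprint (2026), github.com/openai/math.

\bibitem{PS} S. Piontek, T. Schmidt, \emph{Higher integrability for the gradient of Mumford-Shah almost-minimizers}, ESAIM Control Optim. Calc. Var. 26 (2020), article 6.

\bibitem{Rig} S. Rigot, \emph{Big pieces of $C^{1,\alpha}$-graphs for minimizers of the Mumford-Shah functional}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 29 (2000), 329--349.

\bibitem{SV} M. Solci, E. Vitali, \emph{Variational models for phase separation}, Interfaces Free Bound. 5 (2003), 27--46.

\end{thebibliography}

\end{document}
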